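\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Two-by-two matrices, invariant orderings\\ and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rolfsen and Wiest that every surface
other than the projective plane and the Klein bottle has bi-orderable
fundamental group. The essential case is the nonorientable surface of genus
three. We represent its group by three explicit $2\times2$ matrices of power
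series in one variable $t$. Setting $t=0$ shows that the image is
bi-orderable. Clearing a denominator and setting $t=1$ shows that the
representation is faithful.

\medskip\noindent
\textbf{AMS Classification}\quad 06F15; 20F60, 57M05

\noindent
\textbf{Keywords}\quad Bi-orderable group, surface group, power series,
modular torus
\end{abstract}

\section{Introduction}

A \emph{left-ordering} of a group is a strict total order on its elements
that is preserved by every left multiplication. It is a \emph{bi-ordering} if
right multiplications preserve it as well. Both kinds restrict to subgroups,
so one can order a group by embedding it in a larger group whose ordering is
evident. The larger group used here consists of the $2\times2$ matrices of
power series whose constant term is the identity.

Our purpose is to give a simpler proof of the main theorem of Rolfsen and
Wiest \cite{RW}, which is the first of the following statements. For
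completeness we also derive their other two results.

\begin{enumerate}
\item[(1)] Apart from the projective plane and the Klein bottle, every
connected surface has bi-orderable fundamental group. The Klein bottle group
is left-orderable.
\item[(2)] A compact connected surface other than the sphere and the
projective plane has left-orderable pure braid groups.
\item[(3)] A punctured-torus bundle over the circle has bi-orderable
fundamental group if its monodromy preserves the orientation of the fibre and
an ordering of its first homology.
\end{enumerate}

As observed in \cite{RW}, statement (1) comes down to the single group
\[
G=\langle a,b,c : aba^{-1}b^{-1}=c^2\rangle .
\]
The proof in \cite{RW} (see also \cite[Section 7]{BRW}) passes to an infinite
covering, finds a free basis for its group, and computes how $G$ acts on that
basis. It then orders this free group by a Magnus expansion in infinitely
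many noncommuting variables, checks that the ordering is invariant under $G$,
and applies an extension lemma. None of these steps is needed below. We write
down a representation of $G$, using the Cayley--Hamilton identity to extract
the square root $c$. At $t=1$ the numerator of this square root becomes a
matrix of rank one, and faithfulness follows from ping-pong with four
intervals. The bi-orderability of free groups is not assumed.

Several ingredients come from earlier work. Comparing matrices by their
lowest coefficients is the device Bergman \cite{Bergman} used for free
products, following Vinogradov and Johnson. The two integer matrices we meet
at $t=1$ are classical generators for the group of the modular torus
\cite{Cohn}. Faithful representations of surface groups are obtained by
specializing within a family in \cite{BGSS,CCGS}. There the specializations
have free image, and high powers, controlled by a lemma of Baumslag
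\cite{B62}, play the part of our rank one matrix; that method does not reach
$G$. What we believe to be new is the degeneration to a singular matrix, and
the resulting proof of (1). The deduction of (2) is that of \cite{RW}, and
our proof of (3) adapts an argument of Perron and Rolfsen \cite{PR}.

For background on ordered groups and their uses in topology, see
\cite{CR,DNR}.

\section{Orderable groups and power series}

Let $R$ be a commutative ring whose additive group is ordered. For the
theorem on surfaces, only $R=\Q$ is needed. Put
\[
U(R)=I+t\,M_2(R[[t]]).
\]
This is a group under multiplication, with inverses given by the geometric
series. Order the additive group $M_2(R)=R^4$ lexicographically. For distinct
$P,Q\in U(R)$ write
\[
Q-P=t^dL+O(t^{d+1}),\qquad 0\neq L\in M_2(R),
\]
and declare that $P<Q$ when $L>0$.

\begin{lemma}\label{order}
This relation is a bi-ordering of $U(R)$.
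\end{lemma}

\begin{proof}
It compares the sequences of coefficients lexicographically, so it is a
strict total order. Multiplying $Q-P$ on either side by a matrix with
constant term $I$ does not change $L$.
\end{proof}

For the Klein bottle, and for (2) and (3), we also recall how an extension is
ordered. Given left-orderings of a normal subgroup $K$ of $H$ and of $H/K$,
call $h\in H$ positive if its image in $H/K$ is positive, or if it is a
positive element of $K$. Products of positive elements are positive, and
exactly one of $h^{\pm1}$ is positive when $h\ne1$. So the rule that $g<h$
when $g^{-1}h$ is positive left-orders $H$. If both given orderings are
bi-orderings and conjugation by $H$ preserves the one on $K$, then positivity
is invariant under conjugation and $H$ is bi-ordered.

\section{Surface groups}

Surfaces are assumed second countable, and may have boundary. Write $n\PP^2$
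for the closed nonorientable surface of genus $n$. Since
$3\PP^2\cong T^2\#\PP^2$, its fundamental group is the group $G$ of the
introduction.

Closed orientable surface groups are residually free \cite{B62}, and are
bi-orderable for that reason. The group $G$ is not residually free, by a
theorem of Lyndon \cite{Lyndon}. It is residually torsion-free nilpotent,
which also implies bi-orderability. This can be deduced from Baumslag's work
on adjoining a root to a free group \cite{B68}, or from Labute's construction
of central series for one-relator groups \cite{Labute}. We use none of these
results.

\begin{prop}\label{embed}
The group $G=\pi_1(3\PP^2)$ embeds in $U(\Q)$, and is therefore bi-orderable.
Its elements $a$ and $b$ generate a free subgroup of rank two.
\end{prop}

\begin{thm}[Rolfsen--Wiest]\label{surfaces}
Let $N$ be a connected surface. Then $\pi_1(N)$ is bi-orderable unless $N$ is
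$\PP^2$ or the Klein bottle $2\PP^2$. The group of the Klein bottle is
left-orderable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{surfaces}, given Proposition \ref{embed}]
We follow the reduction in \cite{RW}. A surface that is not closed has
countable free fundamental group \cite[Section 4.2]{Stillwell}. Such a group
embeds in a free group of rank two, and hence in $G$. The sphere and the
torus have the bi-orderable groups $1$ and $\Z^2$. The Klein bottle group is
an extension of $\Z$ by $\Z$, so it is left-orderable.

Each remaining surface other than $\PP^2$ covers $3\PP^2$, so its group is a
subgroup of $G$. Indeed, for $n\geq1$ take an $n$-sheeted covering
$T^2\to T^2$, and replace a disc in the base and each of its $n$ lifts by a
M\"obius band. The result is a covering of $3\PP^2$ by
$T^2\#n\PP^2\cong(n+2)\PP^2$. The orientable surface of genus $g\geq2$ is in
turn a double cover of $(g+1)\PP^2$.
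\end{proof}

Both exceptions are necessary. Each of those two groups has a nontrivial
element conjugate to its inverse, which a bi-ordering forbids.

\begin{cor}\label{braids}
If $N$ is a compact connected surface other than $S^2$ and $\PP^2$, then the
pure braid group $PB_m(N)$ is left-orderable for every $m\geq1$.
\end{cor}

\begin{proof}
We have $PB_1(N)=\pi_1(N)$. For these surfaces, the exact sequence of Fadell
and Neuwirth \cite{FN} presents $PB_{m+1}(N)$ as an extension with quotient
$PB_m(N)$ and kernel $\pi_1(N\setminus\{m\text{ points}\})$. Apply Theorem
\ref{surfaces} and induction.
\end{proof}

The sphere must be excluded here because $PB_3(S^2)$ has order two.

\begin{proof}[Proof of Proposition \ref{embed}]
Let $F$ be the free group on $a,b$, and put $w=aba^{-1}b^{-1}$. Define a
homomorphism $F\to\SL_2(\Z[t])$, written $u\mapsto u(t)$, by
\[
a(t)=\mat{1+t^2}{t}{t}{1},\qquad b(t)=\mat{1+t^2}{-t}{-t}{1}.
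\]
Then $u(0)=I$ for every $u\in F$, while
\[
w(1)=\mat{3}{-1}{1}{0}\mat{0}{-1}{1}{3}=\mat{-1}{-6}{0}{-1}.
\]
We need the following classical facts, whose proof is given afterwards.

\begin{lemma}\label{modular}
The homomorphism $F\to\SL_2(\Z)$, $u\mapsto u(1)$, is injective. If $u(1)$ is
upper triangular, then $u$ is a power of $w$.
\end{lemma}

\emph{The representation.} Put $C(t)=I+w(t)$ and $\tau=2+\tr w(t)$. As
$\det w(t)=1$, the Cayley--Hamilton identity gives
\[
C(t)^2=\tau\, w(t).
\]
The polynomial $\tau$ has constant term $4$, so the binomial series provides
a square root $\sqrt\tau\in\Q[[t]]$ with constant term $2$. Since $C(0)=2I$,
the formulas
\[
\rho(a)=a(t),\qquad \rho(b)=b(t),\qquad \rho(c)=C(t)/\sqrt\tau
\]
define a homomorphism $\rho\colon G\to U(\Q)$. By Lemma \ref{modular} the
composite $F\to G\to U(\Q)$ is injective, so we may regard $F$ as a subgroup
of $G$.

\emph{Faithfulness.} Suppose that $\rho(g)=I$. Using $c^{-1}=cw^{-1}$, write
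\[
g=u_0\,c\,u_1\cdots c\,u_k,\qquad u_i\in F,
\]
with $k\geq0$ as small as possible. Since $cw^mc=w^{m+1}$, none of
$u_1,\dots,u_{k-1}$ is a power of $w$. The matrix
\[
P(t)=u_0(t)\,C(t)\,u_1(t)\cdots C(t)\,u_k(t)=(\sqrt\tau)^k\rho(g)
\]
is scalar and has polynomial entries. Hence $P(1)$ is defined and is scalar.

Now $C(1)=-6E$, where $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
and $EME=M_{21}E$ for every $2\times2$ matrix $M$. By Lemma \ref{modular},
the entry $u_i(1)_{21}$ is nonzero for $0<i<k$. So if $k\geq1$, then $P(1)$
is a nonzero multiple of $u_0(1)\,E\,u_k(1)$. This matrix has rank one and
cannot be scalar. Thus $k=0$. Then $g$ lies in $F$, on which $\rho$ is
injective, and so $g=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{modular}]
Let $F$ act on $\R\cup\{\infty\}$ through the matrices $u(1)$, so that
\[
a\cdot z=2-\frac1{z+1},\qquad b\cdot z=-2+\frac1{1-z}.
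\]
Consider the four disjoint open intervals
\[
J_b=(-\infty,-1),\quad J_{a^{-1}}=(-1,0),\quad
J_{b^{-1}}=(0,1),\quad J_a=(1,\infty).
\]
By the formulas, $a$ maps the complement of $[-1,0]$ onto $J_a$, and $b$ maps
the complement of $[0,1]$ onto $J_b$. It follows that each letter
$x\in\{a^{\pm1},b^{\pm1}\}$ maps $J_y$ into $J_x$ whenever $y\neq x^{-1}$.
Given a nonempty reduced word $x_1\cdots x_n$, choose a letter $y$ different
from $x_1$ and $x_n^{-1}$. The word carries $J_y$ into the disjoint interval
$J_{x_1}$, so its matrix is not $I$.

The upper triangular elements of $\SL_2(\Z)$ are the matrices
$\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. They commute
with one another, and $w(1)$ is among them. So if $u(1)$ is upper triangular,
then $u$ commutes with $w$, by injectivity. Commuting elements of a free
group are powers of a common element. The cyclically reduced word $w$ repeats
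no letter, so it is not a proper power. Hence $u$ is a power of $w$.
\end{proof}

This completes the proof of Theorem \ref{surfaces}. The same embedding
recovers residual torsion-free nilpotence for all the bi-orderable surface
groups, since $U(\Q)$ reduces modulo each $t^d$ to a unipotent linear group
over $\Q$.

\section{Bundles with punctured-torus fibre}

Lemma \ref{order} also yields orderings of $F$ that are invariant under an
automorphism. Perron and Rolfsen \cite{PR} showed that a free group of finite
rank has such an ordering whenever the automorphism has only positive real
eigenvalues on the abelianization. We recast their triangularization argument
in terms of matrices, and claim no further simplification of it.

\begin{thm}[Rolfsen--Wiest]\label{bundles}
Let $M$ be a bundle over the circle whose fibre $S$ is a once-punctured
torus. Assume that the monodromy preserves orientation, and that its action
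$\Phi$ on $H_1(S)\cong\Z^2$ preserves a bi-ordering. Then $\pi_1(M)$ is
bi-orderable.
\end{thm}

\begin{proof}
Write $\pi_1(M)=F\rtimes_\varphi\Z$, where $\varphi$ induces $\Phi$. By
Section 2 it suffices to find a $\varphi$-invariant bi-ordering of $F$.

Take $v>0$ in $H_1(S)$. Both $\Phi v$ and $\Phi^{-1}v$ are positive, and one
of them is at least $v$. Since $\det\Phi=1$, we get
$(\tr\Phi)v=\Phi v+\Phi^{-1}v>v$. Hence $\tr\Phi\geq2$, and the eigenvalues
of $\Phi$ are real and positive.

Let $X,Y$ be $2\times2$ matrices of independent variables, and let $R$ be the
real polynomial ring in their eight entries. Define $\mu\colon F\to U(R)$ by
$\mu(a)=I+tX$ and $\mu(b)=I+tY$. Substituting $(a(t)-I)/t$ and $(b(t)-I)/t$
for $X$ and $Y$ turns $\mu(u)$ into $u(t)$. So $\mu$ is injective, by Lemma
\ref{modular}.

Substituting instead $(\mu\varphi(a)-I)/t$ and $(\mu\varphi(b)-I)/t$ turns
$\mu(u)$ into $\mu\varphi(u)$. Modulo $t$, this substitution is the
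automorphism $\sigma$ of $R$ given by $X\mapsto pX+qY$ and $Y\mapsto rX+sY$,
where $\Phi[a]=p[a]+q[b]$ and $\Phi[b]=r[a]+s[b]$. Therefore
\[
\mu(u)=I+t^dL+O(t^{d+1})\quad\Longrightarrow\quad
\mu\varphi(u)=I+t^d\sigma(L)+O(t^{d+1}).
\]
By Lemma \ref{order}, it remains only to order the additive group of $R$ so
that $\sigma$ preserves positivity.

On linear forms $\sigma$ acts as four copies of $\Phi$. These forms thus have
a basis $z_1,\dots,z_8$ in which $\sigma(z_i)$ is a positive multiple of
$z_i$ plus a combination of the $z_j$ with $j>i$. Order the monomials
lexicographically with $z_1>\dots>z_8$, and call a polynomial positive if its
greatest monomial has positive coefficient. Then $\sigma$ sends each monomial
to a positive multiple of itself plus smaller monomials, so it preserves
positivity.
\end{proof}

The hypothesis on $\Phi$ served only to give $\tr\Phi\geq2$. In particular
the proof applies to the complement of the figure-eight knot, for which
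$\tr\Phi=3$.

\end{document}
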